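# Global regularization of damped oscillators by weak periodic excitations: a converse to Melnikov's criterion

Claude

*Autonomous unpublished manuscript*

## Abstract

For a general class of weakly damped, periodically excited oscillators, negativity of the Melnikov functions is proved to regularize the whole dynamics: every solution trapped in a given compact set converges to one of finitely many periodic solutions. For the driven Josephson junction this yields a sharp criterion separating zero from positive topological entropy, valid for every period and continuous waveform. For two harmonic excitations, the regularization regions are found explicitly at every rational frequency ratio.

## 1. Introduction

The use of Melnikov's method to suppress chaos by a second weak excitation goes back to Lima & Pettini (1990). Rajasekar (1993) found the suppression region in the amplitude–phase plane at the main resonance, and Chacón (1999) treated subharmonic resonances $\Omega=p\omega$. The central theorem of the review by Chacón (2004), due to Chacón *et al.* (2001), concerns a Josephson junction. At one selected initial phase, it gives an interval of control amplitudes for which the Melnikov function of one separatrix is negative. The review leaves the boundaries for general resonances, and the case of general waveforms, as open problems. Lenci & Rega (2003, 2004) optimized the waveform so as to delay the homoclinic bifurcation, and distinguished the control of one separatrix from that of several. Ittayem & Lundberg (2026) estimated the probability that a random excitation has a zero-free Melnikov function.

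In all this work, what is proved is that certain stable and unstable manifolds do not meet near an unperturbed separatrix (Guckenheimer & Holmes 1983, Theorem 4.5.3). This is weaker than the absence of chaos. Resonance zones contain other saddles with their own manifolds, and resonant orbits accumulate on the separatrix. Moreover, when the dissipation is not small, a forced homoclinic loop can produce strange attractors although its manifolds are separated (Wang & Ott 2011).

The closest results on the full dynamics are of two kinds. Levi (1988) excluded chaos in the overdamped junction. For weak damping, Morozov & Shilnikov (1983), Greenspan & Holmes (1984) and Morozov (1998) described the resonance zones through averaged pendulum equations and subharmonic Melnikov functions. In particular, only finitely many resonances survive on a compact annulus of closed orbits on which the mean energy drift does not vanish. I know of no earlier proof that the sign of the homoclinic Melnikov functions determines the fate of all solutions.

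Such a proof is given here for the family

$$\ddot x+U'(x)=\varepsilon G(x,\dot x,t),\qquad 0<\varepsilon\ll1. \tag{1.1}$$

Its main tool is an exact Lyapunov function for the Poincaré map in a resonance zone whose width does not depend on $\varepsilon$. No nondegeneracy of the subharmonic Melnikov functions is required. The construction draws on two familiar devices: the modified energy of a numerical integrator, and the small cross term added to the energy of a damped oscillator.

The trigonometric part of the problem has a counterpart in amplifier design. Nonnegative two-harmonic waveforms, their boundary curves and their extremal amplitudes were studied by Canning *et al.* (2014) and Juhas & Novak (2015). A short independent derivation is included in §2.4, but the novelty claimed here lies in the dynamical conclusions.

## 2. Basic theoretical approach

In (1.1), $x$ lies on the line or on the circle, and $U$ is real analytic with nondegenerate critical points. The perturbation is a finite sum $G=\sum_j g_j(x,y)F_j(t)$, with $y=\dot x$, analytic $g_j$ and continuous $T$-periodic $F_j$. The time-$T$ map $P_\varepsilon$ is then analytic in $z=(x,y)$ and $\varepsilon$.

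Put $H=y^2/2+U(x)$. The period of an unperturbed closed orbit of energy $h$, whether a libration or a rotation, is denoted by $\mathcal T(h)$. The orbit is *resonant* if $\mathcal T/T$ is rational. Each homoclinic or heteroclinic saddle connection $\Gamma=(x_\Gamma,y_\Gamma)$ has the Melnikov function

$$M_\Gamma(t_0)=\int_{-\infty}^{\infty}y_\Gamma(t)\,G\big(x_\Gamma(t),y_\Gamma(t),t+t_0\big)\,dt .$$

The hypotheses are as follows.

- **(H1)** $\partial G/\partial y<0$ everywhere.
- **(H2)** $d\mathcal T/dh\ne0$ on each resonant orbit, and $\omega_0T\notin\pi\mathbb Z$ at each centre, where $\omega_0^2=U''$.
- **(H3)** $M_\Gamma(t_0)<0$ for every $t_0$ and every saddle connection $\Gamma$.

For a given potential, (H2) excludes only countably many values of $T$, since an analytic period function has countably many critical values.

The leading example is the Josephson junction

$$\ddot x+\sin x=\varepsilon\left[-\alpha(1+\gamma\cos x)\dot x+f(t)\right],\qquad x\in\mathbb R/2\pi\mathbb Z, \tag{2.1}$$

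with $\alpha>0$, $|\gamma|<1$, and $f$ continuous, $T$-periodic and of zero mean. Its two homoclinic orbits, $y=\pm2\operatorname{sech}t$, give

$$M^\pm(t_0)=-C\pm2\int_{-\infty}^\infty f(t+t_0)\operatorname{sech}t\,dt,\qquad C=8\alpha(1+\gamma/3).$$

Let $M^*$ be the maximum of $M^\pm(t_0)$ over $t_0$ and both signs. For

$$f(t)=F\sin\omega t+\beta F\sin(\Omega t+\Theta),\qquad F>0,\quad\beta\ge0, \tag{2.2}$$

one obtains

$$M^\pm(t_0)=-C\pm A\left[\sin\omega t_0+\frac\beta R\sin(\Omega t_0+\Theta)\right],$$

where $A=2\pi F\operatorname{sech}(\pi\omega/2)$ and $R=\cosh(\pi\Omega/2)/\cosh(\pi\omega/2)$.

### 2.1 Suppression of chaos

**Theorem 1.** *Assume (H1)–(H3), and let $\mathcal K$ be a compact subset of phase space. There exist $\varepsilon_0>0$ and an integer $N$ with the following property. For each $0<\varepsilon<\varepsilon_0$, equation (1.1) has a set of at most $N$ periodic solutions, with periods among $T,2T,\dots,NT$, such that every solution that stays in $\mathcal K$ for all large $t$ converges to one of them. In particular, $P_\varepsilon$ has zero topological entropy on every compact invariant set whose solutions stay in $\mathcal K$.*

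For the junction there is no exceptional period and no restriction on the initial condition.

**Theorem 2.** *Consider (2.1) with any $T>0$.*

*(i) If $M^*<0$, then for all small $\varepsilon>0$ every solution converges to one of finitely many periodic solutions. Their number and periods are bounded independently of $\varepsilon$, and $P_\varepsilon$ has zero topological entropy on every compact invariant set.*

*(ii) If $M^*>0$, then for all small $\varepsilon>0$ the map $P_\varepsilon$ has a compact invariant set of positive topological entropy.*

For the excitation (2.2), suppose that $c\equiv C/A<1$, so that the uncontrolled junction is chaotic. Write $\Omega/\omega=p/q$ in lowest terms, and define

$$\psi\equiv\Theta+\frac{(p+1)\pi}2\pmod{2\pi},\qquad \zeta=\frac\beta R e^{i\psi},$$

$$\xi_p(s)+i\eta_p(s)=\Big(\cos s-c+\frac ip\sin s\Big)e^{-ips}. \tag{2.3}$$

**Theorem 3.** *(i) If $q>1$, or $p$ is even, or $c<\cos(\pi/2p)$, then $M^*>0$ for every amplitude and phase of the control.*

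*(ii) Let $q=1$ and $c>\cos(\pi/2p)$. The subset of $(0,\pi/p)$ on which $\eta_p>0$ is a nonempty interval $(s_-,s_+)$. The function $M^+$ is everywhere negative if and only if $\zeta$ belongs to the open convex set*

$$\mathcal R_p=\{\xi_p(s)+i\eta:\ s_-<s<s_+,\ |\eta|<\eta_p(s)\}.$$

*For odd $p$, one has $M^*<0$ in $\mathcal R_p$ and $M^*>0$ outside its closure.*

*(iii) The phases occurring in $\mathcal R_p$ are exactly those with $|\psi|<\pi/2-p\arccos c$. At $\psi=0$, the amplitudes are exactly those with $\xi_p(s_-)<\beta/R<\xi_p(s_+)$, and $\xi_p(s_+)>p^{-2}$.*

These statements call for four comments.

First, apart from the borderline $M^*=0$, Theorems 2 and 3 settle the control problem for the weakly perturbed junction with commensurate frequencies. Chaos is removed precisely when $\Omega/\omega$ is an odd integer $p<\pi/(2\arccos c)$ and $\zeta\in\mathcal R_p$. An even harmonic may separate the manifolds of one loop, but it always leaves a tangle at the other.

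Second, Theorem 1 of Chacón (2004) gives the interval $1-c<\beta/R\le p^{-2}$ at $\psi=0$. That condition is not necessary; the review itself observes that its upper limit is an underestimate. Suppression can even occur when this interval is empty. For $p=3$, $c=7/8$, $\Theta=0$ and $\beta=R/6$, one has $\cos s-\frac16\cos3s\le\sqrt3/2<c$, so $M^*<0$ and every solution is asymptotically periodic.

Third, the phase tolerance $\arcsin c$ stated in equation (2.14) of the review agrees with the exact value $\pi/2-p\arccos c$ only for $p=1$.

Fourth, the proofs locate the regularized responses. Each lies near an equilibrium, or near a resonant orbit with its phase close to a zero of the subharmonic Melnikov function.

### 2.2 Local analysis

A compact invariant set of the unperturbed flow will be called *regular* if it has a neighbourhood $V$, and there is an integer $N$, such that the following holds for all small $\varepsilon$. Every solution that eventually stays in $V$ converges to one of at most $N$ periodic solutions, with periods among $T,\dots,NT$.

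Neighbourhoods are always chosen before $\varepsilon$. The positive constants $c_1,c_2,\dots$ and those implied by $O(\cdot)$ do not depend on $\varepsilon$, on the solution, or on the small radii $\delta$ and $\rho$. Notation introduced within a proof is local to it.

Two identities are used repeatedly. By Liouville's formula and (H1), for fixed $n$ and on compact sets,

$$\det DP_\varepsilon^n=\exp\Big(\varepsilon\int_0^{nT}\partial_yG\,dt\Big)\le1-c_1\varepsilon. \tag{2.4}$$

Since $\dot H=\varepsilon yG$, one also has

$$H\circ P_\varepsilon^n-H=\varepsilon S_n+O(\varepsilon^2),\qquad S_n(z)=\int_0^{nT}yG\,dt, \tag{2.5}$$

where the integral follows the unperturbed solution starting at $z$.

Let $\bar G(x,y)$ be the mean of $G$ over $t$. On a closed orbit $\Gamma$, the mean of $S_n$ with respect to the uniform angle variable is

$$\frac{nT}{\mathcal T}\oint_\Gamma\bar G\,dx<0. \tag{2.6}$$

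To check the sign for a libration, note that the integral equals $\iint\partial_y\bar G$ over the enclosed region. For a rotation, (H1) makes it smaller than the same integral along the upper or lower branch, as appropriate, of the level $H=\max U$. The latter integral is a sum of mean values of Melnikov functions, and is negative by (H3).

**Lemma 1.** *Let $\Gamma$ be a nonresonant closed orbit. For every sufficiently large $n$, there is a neighbourhood of $\Gamma$ on which $H\circ P_\varepsilon^n\le H-\varepsilon$ for small $\varepsilon$. Hence $\Gamma$ is regular.*

*Proof.* One has $S_n=\sum_{j<n}S_1\circ P_0^j$, and $P_0$ acts on $\Gamma$ as an irrational rotation. By Weyl's theorem and (2.6), $S_n/n$ converges uniformly on $\Gamma$ to a negative number. Thus $S_n<-2$ near $\Gamma$ for large $n$, and (2.5) gives the inequality. No solution can stay in a bounded neighbourhood where it holds. ∎

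**Lemma 2.** *A resonant closed orbit with $d\mathcal T/dh\ne0$ is regular.*

*Proof.* *Step 1: coordinates.* Choose $n$ so that $nT$ is a multiple of $\mathcal T$. Take analytic action–angle variables $(\theta,I)$, with $\theta$ of period one, $I$ increasing with $H$, and $I=0$ on the orbit. A lift of $P_\varepsilon^n$ has the form

$$\theta_1=\theta+\nu(I)+\varepsilon a(\theta,I,\varepsilon),\qquad I_1=I+\varepsilon b(\theta,I,\varepsilon),$$

with $\nu(0)=0$ and $\tau\equiv\nu'(0)\ne0$. Reversing $\theta$ if necessary, assume $\tau>0$. By (2.6), $b(\cdot,0,0)$ has negative mean.

By the implicit function theorem, $\theta_1=\theta$ on an analytic curve $I=\varepsilon\chi(\theta,\varepsilon)$. Put $J=I-\varepsilon\chi(\theta,\varepsilon)$. This change preserves area, and the increments over one step become

$$v\equiv\Delta\theta=\nu(J)+O(\varepsilon J),\qquad \Delta J=\varepsilon w,\qquad w=m(\theta)+k(\theta)J+O(J^2).$$

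The first estimate holds because $v-\nu(J)$ vanishes both at $\varepsilon=0$ and at $J=0$. In particular, $v$ has the sign of $J$ and is comparable to it.

The periodic functions $m$ and $k$ depend analytically on $\varepsilon$, and $m=b(\cdot,0,0)$ at $\varepsilon=0$. The mean $\bar m$ is therefore negative and bounded away from zero. At $J=0$ the Jacobian determinant is $1+\varepsilon(k-\tau m')+O(\varepsilon^2)$. Thus (2.4) gives a constant $\sigma>0$ with

$$k-\tau m'\le-2\sigma. \tag{2.7}$$

*Step 2: the Lyapunov function.* Fix $\ell>0$ with $|m'|\le\ell$ for all small $\varepsilon$, and put $\lambda=\sigma/\ell$. On the lifted strip $|J|\le\delta$, define

$$K(J)=\int_0^J\nu,\qquad W(\theta)=-\int_0^\theta m,\qquad L=K+\varepsilon W-\varepsilon\Big(\frac\tau2+\lambda\Big)m(\theta)J .$$

Let $Q=\varepsilon J^2+\varepsilon^2m(\theta)^2$, and note that $2\varepsilon^2|mJ|\le\sqrt\varepsilon\,Q$. Taylor's formula gives, in each line up to an error $O((\delta+\sqrt\varepsilon)Q)$,

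$$\begin{aligned}
\Delta K&=\varepsilon m\,\nu(J)+\varepsilon\tau kJ^2+\tfrac12\tau\varepsilon^2m^2,\\
\varepsilon\Delta W&=-\varepsilon m\,\nu(J)-\tfrac12\varepsilon\tau^2m'J^2,\\
\varepsilon\Delta(mJ)&=\varepsilon\tau m'J^2+\varepsilon^2m^2 .
\end{aligned}$$

Combining these with (2.7), for small $\delta$ and $\varepsilon$,

$$\Delta L=\varepsilon\tau(k-\tau m'-\lambda m')J^2-\lambda\varepsilon^2m^2+O\big((\delta+\sqrt\varepsilon)Q\big)\le-c_2Q. \tag{2.8}$$

*Step 3: the lifted angle is bounded.* Let $(\theta_j,J_j)$, $j\ge0$, be an orbit that stays in the strip, and let $L_j$ be the value of $L$ along it. The function $W+\bar m\theta$ is periodic, so $W\to+\infty$ as $\theta\to+\infty$. By (2.8), $\theta_j$ is bounded above. For the lower bound there are two cases.

Suppose first that $J_i<0\le J_{i+1}$ for some $i$, and put $\mu=m(\theta_i)$. Then $|J_i|\le\varepsilon\mu+O(\varepsilon|J_i|)$. Hence $\mu>0$ and $|J_i|\le2\varepsilon\mu$, so that

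$$L_i\le\varepsilon W(\theta_i)+O(\varepsilon^2\mu^2).$$

Let $\theta_*=\theta_i-\mu/(2\ell)$. On $[\theta_*,\theta_i]$ one has $\mu/2\le m\le3\mu/2$, whence

$$W(\theta_*)\ge W(\theta_i)+\frac{\mu^2}{4\ell}.$$

Assume that $\theta_{j+1}\le\theta_*<\theta_j$ for some $j\ge i$. Then $\theta_j-\theta_*=O(|J_j|)$, and $m=O(\mu+|J_j|)$ on $[\theta_*,\theta_j]$. Consequently

$$L_j\ge\frac\tau4J_j^2+\varepsilon W(\theta_*)-O\big(\varepsilon|J_j|(\mu+|J_j|)\big)\ge\varepsilon W(\theta_*)-O(\varepsilon^2\mu^2).$$

This exceeds $L_i$ once $\varepsilon$ is below a threshold independent of $\mu$, contradicting (2.8). So $\theta_j>\theta_*$ for all $j\ge i$.

Suppose next that there is no such $i$. Either $J_j\ge0$ for all $j$, and $\theta_j$ is nondecreasing, or $J_j<0$ for all large $j$. In the latter case consider $E=K+\varepsilon(W+\bar m\theta)$, which is bounded on the strip. Convexity of $K$ gives $\Delta K\ge\varepsilon\nu(J)w$. Since $\bar m$ and $v$ are both negative,

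$$\Delta E\ge\varepsilon\bar mv-O\big(\varepsilon(\delta+\varepsilon)|J|\big)\ge\tfrac12\varepsilon|\bar m||v|.$$

Thus $\sum|v_j|<\infty$, and $\theta_j$ is again bounded.

*Step 4: convergence.* Now $L_j$ is bounded, so (2.8) yields $J_j\to0$, $m(\theta_j)\to0$ and $\theta_{j+1}-\theta_j\to0$. The zeros of $m$ are isolated. Hence $\theta_j$ converges to one of them, and the limit is a fixed point of $P_\varepsilon^n$. Since $m$ is analytic in $(\theta,\varepsilon)$ and is not identically zero at $\varepsilon=0$, Hurwitz's theorem bounds its number of zeros per period uniformly for small $\varepsilon$. ∎

**Lemma 3.** *A finite connected union $\Sigma$ of saddles and connections between them is regular.*

*Proof.* Let $h$ be the energy of $\Sigma$. Around each of its saddles $x_s$, take the box

$$|x-x_s|\le\rho,\qquad|H-h|\le\rho^2,$$

in which $y=O(\rho)$. The saddle continues to a $T$-periodic solution $x_\varepsilon(t)$ that is $O(\varepsilon)$-close to it in phase space. Assume $\varepsilon\le\rho$ and put $u=x-x_\varepsilon(t)$. In the box,

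$$\ddot u+U'(x_s+u)=O\big(\varepsilon(|u|+|\dot u|)\big).$$

Since $U''(x_s)<0$, it follows that

$$\frac d{dt}(u\dot u)\ge c_3(u^2+\dot u^2),\qquad \frac d{dt}H(x_s+u,\dot u)=O\big(\varepsilon(u^2+\dot u^2)\big).$$

The first inequality gives $\int(u^2+\dot u^2)\,dt=O(\rho^2)$ over any stay in the box, however long. Also, $H(x_s+u,\dot u)-H(x,\dot x)=O(\varepsilon\rho)$. Therefore $H$ changes by $O(\varepsilon\rho)$ during any such stay.

Choose $\mu>0$ with $M_\Gamma\le-\mu$ for all connections in $\Sigma$, and let $V\subset\{|H-h|<\rho^2\}$ be a thin neighbourhood of $\Sigma$. By continuous dependence, a solution that stays in $V$ reaches a box. It can leave only through $x=x_s\pm\rho$ with $\pm y\ge0$. If $V$ is thin enough, this happens as close as desired to the exit point of some connection $\Gamma\subset\Sigma$.

From that point, $\Gamma$ takes a fixed finite time to come within $\rho/2$, in $x$, of its terminal saddle. The integral of $yG$ over this arc differs from a value of $M_\Gamma$ by $O(\rho)$, because $y\,dt=dx$ and $x$ is monotone on the two omitted tails. For thin $V$ and small $\varepsilon$, the perturbed solution is in a box after the same time, and its energy has changed by at most $\varepsilon(-\mu+O(\rho))$.

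For small $\rho$, each stay together with the following transit thus lowers $H$ by at least $\varepsilon\mu/2$. As $H$ is bounded on $V$, the solution eventually remains in one box. There $u^2+\dot u^2$ is integrable and has bounded derivative, so it tends to zero. ∎

**Lemma 4.** *A centre with $\omega_0T\notin\pi\mathbb Z$ is regular.*

*Proof.* Take a Morse coordinate $z\in\mathbb C$ in which $H=\text{const}+|z|^2$. Then $P_0$ preserves $|z|$, and its derivative at $0$ is multiplication by $e^{i\vartheta}$, where $e^{2i\vartheta}\ne1$. The fixed point continues to $z_\varepsilon=O(\varepsilon)$. In terms of $u=z-z_\varepsilon$, the map is

$$u\mapsto P_0(u)+\varepsilon e^{i\vartheta}(au+b\bar u)+O\big(\varepsilon|u|(|u|+\varepsilon)\big)$$

for some complex constants $a,b$. Its determinant at $u=0$ is $1+2\varepsilon\operatorname{Re}a+O(\varepsilon^2)$, so $\operatorname{Re}a<0$ by (2.4). The function

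$$L=|u|^2+2\varepsilon\operatorname{Re}\frac{b\,\bar u^2}{1-e^{-2i\vartheta}}$$

satisfies $\Delta L=2\varepsilon|u|^2\big(\operatorname{Re}a+O(|u|+\varepsilon)\big)$. Every orbit that stays in a small fixed disc therefore tends to $z_\varepsilon$. ∎

The next lemma covers the remaining periods for the junction, including direct resonance with its small oscillations.

**Lemma 5.** *The centre of (2.1) is also regular when $T\in\pi\mathbb Z$.*

*Proof.* Put $\Phi=P_\varepsilon^2$. By the isochore Morse lemma (Colin de Verdière & Vey 1979), there is a smooth area-preserving coordinate $z\in\mathbb C$ near the centre in which $H$ is a smooth function of $|z|^2$. The half-period map of the pendulum is $z\mapsto-z$ in both the old and the new coordinates, so the coordinate change is odd.

With $U=1-\cos x$, the pendulum frequency is $1-h/8+O(h^2)$. At $\varepsilon=0$, therefore, $\Phi z=e^{i\vartheta(|z|^2)}z$ with $\vartheta(0)=0$ and $\vartheta'(0)\ne0$. After complex conjugation if necessary, $\vartheta'(0)>0$.

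The solution starting at the origin is $O(\varepsilon)$ on $[0,2T]$. Its variational equation is $\ddot\xi+\varepsilon\alpha(1+\gamma)\dot\xi+\xi=0$, up to $O(\varepsilon^2)$ terms in the coefficients. Since $2T\in2\pi\mathbb Z$,

$$D\Phi(0)=(1-\varepsilon\sigma)\,\mathrm{Id}+O(\varepsilon^2),\qquad\sigma=\alpha(1+\gamma)T>0. \tag{2.9}$$

This remains true in the new coordinate, because an odd change has vanishing second derivatives at the origin.

As in Poincaré's generating function, use the midpoint $w=(z+\Phi z)/2$ as independent variable, and write

$$\Phi z-z=X(w)=X_0(w)+\varepsilon X_1(w,\varepsilon).$$

Then $X_0=2i\tan(\vartheta/2)\,w=i\nabla K_0$, where $K_0(w)=k(|w|^2/2)$ and $k'(0)=0<k''(0)$. From (2.9) and $DX=2(D\Phi-\mathrm{Id})(D\Phi+\mathrm{Id})^{-1}$, one gets $DX_1(0,0)=-\sigma\,\mathrm{Id}$.

On a small circle $|w|=\delta$, the field $X$ has winding number one for small $\varepsilon$. It therefore has a zero $w_*$ inside, which is a fixed point of $\Phi$. Let a dot denote the Euclidean product, and put

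$$u=w-w_*,\qquad r=|w|+|w_*|,\qquad K(w)=K_0(w)-\nabla K_0(w_*)\cdot w .$$

Both eigenvalues of the Hessian of $K_0$ are comparable to $|w|^2$. Integration along the segment from $w_*$ to $w$ gives

$$\nabla K\cdot u\ge c_4r^2|u|^2,\qquad|\nabla K|=O(r^2|u|).$$

Moreover,

$$X=i\nabla K-\varepsilon\sigma u+O\big(\varepsilon(\delta+\varepsilon)|u|\big).$$

Hence $\nabla K\cdot X\le-c_5\varepsilon r^2|u|^2$ and $X=O((r^2+\varepsilon)|u|)$.

Since $|w\pm X/2|^2=|w|^2+|X|^2/4\pm w\cdot X$, expansion of $k$ gives

$$K(\Phi z)-K(z)=\nabla K(w)\cdot X+O\big(|w\cdot X|\,|X|^2\big).$$

If $r^2\ge\varepsilon$, use $w\cdot X=\varepsilon\,w\cdot X_1=O(\varepsilon r)$; the remainder is then $O(\varepsilon r^5|u|^2)$. If $r^2<\varepsilon$, use $|w\cdot X|\le r|X|=O(\varepsilon r^2)$; the remainder is then $O(\varepsilon^3r^2|u|^2)$. In both cases, as $r\ge|u|$,

$$K(\Phi z)-K(z)\le-\tfrac12c_5\varepsilon|u|^4 .$$

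Every orbit that stays in a small fixed disc therefore converges to $w_*$. ∎

### 2.3 Global analysis

*Proof of Theorem 1.* Call a solution *trapped* if it stays in $\mathcal K$ for all large $t$. Let $\Lambda$ be the compact union of the complete unperturbed orbits contained in $\mathcal K$.

*Step 1.* Given an open neighbourhood of $\Lambda$, every trapped solution eventually stays in it if $\varepsilon$ is small. Otherwise there would be $\varepsilon_j\to0$, solutions $z_j$ and times $t_j$ such that $z_j(t_j)$ is outside the neighbourhood while $z_j(t)\in\mathcal K$ for $|t-t_j|\le j$. A limit point of $z_j(t_j)$ would belong to $\Lambda$, a contradiction.

*Step 2.* For each $h$, the set $\Lambda_h=\Lambda\cap\{H=h\}$ has finitely many components, since $U-h$ and $U'$ have finitely many zeros on compact sets. Each component is a centre, a closed orbit, or a set as in Lemma 3. By Lemmas 1–4 each is regular; choose disjoint neighbourhoods as in that definition.

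By compactness, these neighbourhoods contain all points sufficiently near $\Lambda$ whose energy is sufficiently near $h$. Step 1 then provides an open interval $\mathcal I_h\ni h$ with the following property. For small $\varepsilon$, the conclusion of the theorem holds for the trapped solutions whose energy eventually stays in $\mathcal I_h$.

Cover a compact interval $\mathcal I\supset H(\mathcal K)$ by finitely many $\mathcal I_h$, and let $\ell$ be a Lebesgue number of this cover. It remains to prove that, for small $\varepsilon$, every trapped solution satisfies

$$\limsup_{t\to\infty}H-\liminf_{t\to\infty}H<\ell. \tag{2.10}$$

*Step 3.* Call $h$ a *barrier* if $\Lambda_h$ is empty or consists only of nonresonant closed orbits. By (H2), all but countably many values are barriers.

Let $h$ be a barrier. Lemma 1 and Step 1 supply $n$ and $\delta>0$ such that, for small $\varepsilon$, the values $H_j=H(z(jnT))$ on any trapped solution obey

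$$|H_j-h|<\delta\ \Longrightarrow\ H_{j+1}<H_j$$

for all large $j$. Also $\dot H=O(\varepsilon)$ on $\mathcal K$. So for small $\varepsilon$ and large $j$, the inequality $H_j\le h$ implies $H_{j+1}\le h$. It follows that either $\limsup H\le h+O(\varepsilon)$ or $\liminf H\ge h-O(\varepsilon)$.

Choose finitely many barriers so that every subinterval of $\mathcal I$ of length $\ell/3$ contains one. If (2.10) failed, one of them would lie in the middle third of $[\liminf H,\limsup H]$. This is impossible for small $\varepsilon$, and convergence is proved.

Finally, on an invariant set as in the statement, every recurrent point is one of finitely many periodic points. By Poincaré recurrence, all invariant probability measures there have finite support. The variational principle gives zero topological entropy. ∎

*Proof of Theorem 2.* (i) Hypothesis (H1) follows from $|\gamma|<1$, and (H3) is $M^*<0$.

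The libration period is $4\mathbf K(\sqrt{h/2})$, with $\mathbf K$ the complete elliptic integral of the first kind. The rotation period is $\int_0^{2\pi}[2(h-U)]^{-1/2}dx$. Neither has a critical point. The condition on the centre in (H2) was used only in Lemma 4, and Lemma 5 replaces that lemma when the condition fails.

Furthermore,

$$\dot H\le\varepsilon|y|\big(\max|f|-\alpha(1-|\gamma|)|y|\big).$$

Thus every solution enters, and remains in, a compact set $\{H\le\text{const}\}$ that does not depend on $\varepsilon$. The proof of Theorem 1 applies with this set as $\mathcal K$.

(ii) This half follows from known results. Both functions $M^\pm$ have mean $-C<0$, so one of them takes both signs. Up to a positive factor, the splitting of the corresponding manifolds is $\varepsilon M^\pm+O(\varepsilon^2)$. These analytic curves therefore cross topologically for small $\varepsilon$.

Burns & Weiss (1995) proved that, if the stable and unstable manifolds of a hyperbolic periodic point of a surface diffeomorphism cross topologically, then some iterate has a compact invariant set that factors onto the full shift on two symbols. The entropy is therefore positive. ∎

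### 2.4 The regularization regions

*Proof of Theorem 3.* If $q>1$, average $M^+$ over the times $\omega t_0=\pi/2+2\pi j$, $0\le j<q$. The control term averages to zero, leaving $A-C>0$. If $q=1$ and $p$ is even, then

$$M^+\Big(\frac{\pi}{2\omega}\Big)+M^-\Big(\frac{3\pi}{2\omega}\Big)=2(A-C)>0.$$

For any integer $p$ and $q=1$, setting $\omega t_0=\pi/2+s$ gives

$$-M^+/A=g(s)\equiv c-\cos s+\operatorname{Re}(\zeta e^{ips}).$$

The identity $g(\pi/2p)+g(-\pi/2p)=2[c-\cos(\pi/2p)]$ completes the proof of (i).

Now let $c>\cos(\pi/2p)$, so that $s_0\equiv\arccos c<\pi/2p$. The last term of $g$ has period $2\pi/p$, so positivity need only be tested on $|s|\le\pi/p$. With $\zeta=\xi+i\eta$, it is equivalent to the two conditions

$$\xi_p(0)<\xi<\xi_p(\pi/p),\qquad |\eta|<Z(s)\equiv\frac{c-\cos s+\xi\cos ps}{\sin ps}\quad(0<s<\pi/p). \tag{2.11}$$

Direct differentiation gives

$$Z'=\frac{p(\xi_p-\xi)}{\sin^2ps},\qquad \xi_p'=\frac\varrho p\sin ps,\qquad \eta_p'=\frac\varrho p\cos ps,$$

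where $\varrho(s)=p^2c-(p^2-1)\cos s$. The function $\varrho$ is nondecreasing, and $\varrho(s_0)=c>0$. Let $a\in[0,s_0)$ be its zero, or put $a=0$ if it has none.

Then $\xi_p$ decreases on $[0,a]$ and increases on $[a,\pi/p]$. For each $\xi$ allowed by (2.11), the equation $\xi_p(s)=\xi$ thus has exactly one solution. At that point $Z$ attains its minimum, and substitution shows that the minimum equals $\eta_p(s)$.

The function $\eta_p$ starts at zero and decreases up to $a$. It then increases up to $\pi/2p$, and finally decreases to $-p^{-1}\sin(\pi/p)\le0$. Since $\eta_p(s_0)>0$, it is positive on a single interval $(s_-,s_+)$, with

$$a\le s_-<s_0<\pi/2p<s_+\le\pi/p .$$

On that interval the first condition in (2.11) holds automatically for $\xi=\xi_p(s)$. The upper bound follows from monotonicity. The lower bound follows from

$$\cos(pa)\,[\xi_p(s)-\xi_p(0)]-\sin(pa)\,\eta_p(s)=\frac1p\int_0^s\varrho(u)\sin\big(p(u-a)\big)\,du>0 .$$

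This proves the description of $\mathcal R_p$.

The maximum of $M^+$ is a continuous convex function of $\zeta$ that takes negative values. Hence $\mathcal R_p$ is open and convex, and the maximum is positive outside its closure. For odd $p$, one has $M^-(t_0)=M^+(t_0+\pi/\omega)$, which completes (ii).

For (iii), the inequalities $g(\pm s_0)=|\zeta|\cos(\psi\pm ps_0)>0$ force $|\psi|<\pi/2-ps_0$. The boundary point (2.3) at $s=s_0$ has argument exactly $\pi/2-ps_0$. By convexity and symmetry about the real axis, all intermediate phases occur. The amplitude interval is read off from $\mathcal R_p$, and

$$\xi_p(s_+)>\xi_p(\pi/2p)=p^{-1}\sin(\pi/2p)\ge p^{-2}.\qquad∎$$

## 3. Some applications

### 3.1 Chaotic escape from a potential well

Consider, with $\delta>0$, an analytic function $g$ and an integer $p\ge1$,

$$\ddot x-x+x^2=\varepsilon\left[-\delta\dot x+F\sin\omega t+\eta\,g(x)\sin(p\omega t+\Theta)\right].$$

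There is a single saddle connection. After a shift of time, its Melnikov function is $-C+A\cos s-B\cos(ps+\psi)$, where $\psi-\Theta$ is constant.

If $\cos(\pi/2p)<C/A<1$, this function is negative exactly when $(B/A)e^{i\psi}\in\mathcal R_p$. Even values of $p$ are admissible here, because there is no second loop. For such controls, and for all but countably many $\omega$, Theorem 1 applies. For small $\varepsilon$, every motion that remains in a prescribed bounded region is asymptotically periodic, so no chaotic saddle survives in that region.

### 3.2 The two-well Duffing oscillator

Let $\delta>0$, let $f$ be continuous and $T$-periodic, and consider

$$\ddot x-x+x^3=\varepsilon[-\delta\dot x+f(t)].$$

The inner and outer periods are $2\mathbf K(k)\sqrt{2-k^2}$ and $4\mathbf K(k)\sqrt{2k^2-1}$, with $k$ the elliptic modulus (Guckenheimer & Holmes 1983, §4.6). The outer period clearly has positive derivative in $k$. The derivative of the inner one has the sign of $(2-k^2)\mathbf E-2(1-k^2)\mathbf K$, where $\mathbf E$ is the complete elliptic integral of the second kind. This expression vanishes at $k=0$ and has derivative $3k(\mathbf K-\mathbf E)>0$. Hence (H2) reduces to $\sqrt2\,T\notin\pi\mathbb Z$.

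Also,

$$\frac d{dt}\Big(H+\frac{\varepsilon\delta}2xy\Big)=\varepsilon\Big[-\frac\delta2(y^2+x^4-x^2)+yf+\frac{\varepsilon\delta}2x(f-\delta y)\Big].$$

This is negative outside a compact set independent of small $\varepsilon$, so all solutions are trapped in a fixed compact set.

Consequently, if $\sqrt2\,T\notin\pi\mathbb Z$ and both Melnikov functions are negative, every solution is asymptotically periodic for small $\varepsilon$. This applies in particular to multiharmonic controls of the kind designed by Lenci & Rega (2004) to separate the manifolds of both loops.

## 4. Conclusions and open problems

Under (H1) and (H2), negative Melnikov functions exclude chaos throughout any fixed compact part of phase space when the perturbation is weak. For the Josephson junction the criterion is global and sharp, and for two harmonic excitations its boundary is the curve (2.3) together with its mirror image. The following questions are not settled here.

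(i) To estimate $\varepsilon_0$. The proof gives no explicit value, and its threshold depends on the parameters.

(ii) To decide the borderline case $M^*=0$, where terms of higher order in $\varepsilon$ enter.

(iii) To remove (H2) for general potentials, which requires treating twistless resonances and parametric resonance at a centre.

(iv) To treat damping of variable sign, time delays and incommensurate excitations.

## References

Burns, K. & Weiss, H. 1995 *Commun. Math. Phys.* **172**, 95.

Canning, T., Tasker, P. J. & Cripps, S. C. 2014 *IEEE Trans. Microw. Theory Tech.* **62**, 100.

Chacón, R. 1999 *Phys. Lett. A* **257**, 293.

Chacón, R. 2004 Melnikov method approach to control of homoclinic/heteroclinic chaos by weak harmonic excitations. arXiv:nlin/0411052.

Chacón, R., Palmero, F. & Balibrea, F. 2001 *Int. J. Bifurcation Chaos* **11**, 1897.

Colin de Verdière, Y. & Vey, J. 1979 *Topology* **18**, 283.

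Greenspan, B. & Holmes, P. 1984 *SIAM J. Math. Anal.* **15**, 69.

Guckenheimer, J. & Holmes, P. 1983 *Nonlinear oscillations, dynamical systems, and bifurcations of vector fields.* Springer.

Ittayem, A. & Lundberg, E. 2026 Zeros of Melnikov functions for periodically perturbed Hamiltonian systems with random coefficients. arXiv:2610.33620.

Juhas, A. & Novak, L. A. 2015 Conflict set and waveform modelling for power amplifier design. *Math. Probl. Eng.* **2015**.

Lenci, S. & Rega, G. 2003 *J. Vib. Control* **9**, 281.

Lenci, S. & Rega, G. 2004 *J. Sound Vib.* **278**, 1051.

Levi, M. 1988 *Phys. Rev. A* **37**, 927.

Lima, R. & Pettini, M. 1990 *Phys. Rev. A* **41**, 726.

Morozov, A. D. 1998 *Quasi-conservative systems: cycles, resonances and chaos.* World Scientific.

Morozov, A. D. & Shilnikov, L. P. 1983 *J. Appl. Math. Mech.* **47**, 327.

Rajasekar, S. 1993 *Pramana* **41**, 295.

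Wang, Q. & Ott, W. 2011 *Commun. Pure Appl. Math.* **64**, 1439.
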